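\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\title{A short proof of Ferenczi's dichotomies for permutative equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $E_0$ is not Borel reducible to permutative equivalence between the normalized block-sequences of a Schauder basis. We prove that there is one space, $c_0$ or some $\ell_p$, such that each of these sequences has a subsequence equivalent to its unit vector basis. Ferenczi proved this for unconditional bases, and obtained $c_0$ or $\ell_p$ saturation for general ones. The proof given here rests on the connectedness of $[0,1]$ and on Krivine's theorem. It also yields Ferenczi's theorems on disjointly supported sequences, on duals, and on subspaces and quotients.\footnote{MSC: 46B03, 46B15, 03E15.}
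\end{abstract}

\section{Introduction}

By theorems of Gowers \cite{G} and of Komorowski and Tomczak-Jaegermann \cite{KT}, an infinite dimensional Banach space whose infinite dimensional closed subspaces are all isomorphic is isomorphic to $\ell_2$. Borel reducibility gives a way to measure how far other spaces are from this property. An equivalence relation $R$ is \emph{Borel reducible} to $R'$ when some Borel map $f$ satisfies $x\,R\,y \Leftrightarrow f(x)\,R'\,f(y)$. The usual benchmark is the relation $E_0$ of eventual agreement on $2^\omega$. A relation to which $E_0$ reduces has at least $2^\omega$ classes, and has no complete Borel invariant with real values.

Among bases, the homogeneous objects are the unit vector bases of $c_0$ and $\ell_p$. For any normalized basis not equivalent to one of these, Ferenczi and Rosendal \cite{FR} reduced $E_0$ to equivalence between its normalized block-sequences. Permutative equivalence is harder to handle, because a permutation may scatter a finite piece of one sequence all over the other. It is in fact a complete analytic relation \cite{FLR}. Rosendal \cite{R} showed that an unconditional basis has a subsymmetric subsequence unless $E_0$ reduces to permutative equivalence between its subsequences.

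Ferenczi \cite{F} then proved that a space with a basis is saturated with $c_0$ or with some $\ell_p$, unless $E_0$ reduces to permutative equivalence between its normalized block-sequences. For unconditional bases he obtained more precise conclusions, and deduced two dichotomies involving the dual. These are Theorems 2.8, 2.9, 3.1 and 3.2 of \cite{F}. His proof, the only one we know of, first treats unconditional bases. It uses Rosendal's theorem, which depends on \cite{BCLT}, a study of the reorderings of a subsymmetric basis, Krivine's theorem, and the stabilization theorem of Odell, Rosenthal and Schlumprecht \cite{ORS}. General bases are then reached through Gowers' dichotomy and the theory of hereditarily indecomposable spaces. We reprove the four theorems, keeping only Krivine's theorem from this list.

In Section 2 we assume that $E_0$ does not reduce. We show that the class of a spreading sequence represented in the space, for a finite version of permutative equivalence, is locally constant (Lemma \ref{local}). So it is constant along the segment joining two alternating sequences (Proposition \ref{path}). Krivine's theorem lets us join any spreading model to some $\ell_p$ in this way. Unconditionality plays no role, and so Theorem \ref{block} contains both Theorem 2.8 of \cite{F} and the first part of Theorem 2.9, the latter now for arbitrary bases. Theorem \ref{disjoint} is the second part of Theorem 2.9.

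In Section 3 we derive the two remaining dichotomies. The duality arguments there are those of \cite{F}, but the reductions of \cite{FG} are no longer needed.

Several ideas come from earlier work. Reductions built from finite sets of equal size appear in \cite{R}. The blocks $(1-t)x_i+ty_i$, the count of terms which a permutation can send backwards, and the alternative between meeting few or many pieces of a sequence come from Lemmas 2.1 and 2.7 of \cite{F}. Lemma \ref{select} is the extraction of Brunel and Sucheston \cite{BS}, performed with finite sets in place of vectors; it is an elementary substitute for \cite{ORS}. Krivine's theorem was used to identify uniformly equivalent spreading sequences in \cite{AOST,FPR}. What we add is the formulation of Lemma \ref{recur} and the connectedness argument.

\subsection{Notation}

Scalars are real, and \cite{LT} is our reference for standard facts. When $p=\infty$, the symbol $\ell_p$ stands for $c_0$. The \emph{basis of $\ell_p$} is its unit vector basis. Throughout, $X$ has a normalized Schauder basis $(e_n)$, and a \emph{block} is a finitely supported non-zero vector. We write $bb(X)$ for the set of sequences of successive normalized blocks. If $(e_n)$ is unconditional, $dsb(X)$ is the set of sequences of disjointly supported normalized blocks. Both carry the topology of $X^\omega$.

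Two sequences, finite or infinite, are \emph{$C$-equivalent} if
$$C^{-1}\Norm{\sum a_ix_i}\le\Norm{\sum a_iy_i}\le C\Norm{\sum a_ix_i}$$
for all finitely supported $(a_i)$. Two basic sequences are \emph{permutatively equivalent}, written $\sim^{perm}$, if one is equivalent to a permutation of the other. For finite families, $F\approx_C G$ means that $F$ is $C$-equivalent to some reordering of $G$. Subsets of a sequence are listed in their natural order, and $u|n=(u_1,\dots,u_n)$.

Let $\cS$ be either $bb(X)$ or $dsb(X)$. A finite sequence is \emph{admissible} if it is an initial segment of a member of $\cS$. The basis constants of the members of $\cS$ have a common bound, so there is $\kappa\ge1$ such that admissible sequences satisfy
\begin{equation}\label{coord}
\kappa^{-1}\max_i|a_i|\le\Norm{\sum a_ix_i}\le\sum|a_i|.
\end{equation}
We shall define sequences outside $X$ by taking limits of the functions $a\mapsto\norm{\sum_{i\le n}a_ix_i}$. They are again normalized, basic, and satisfy (\ref{coord}). By (\ref{coord}), for fixed $n$, pointwise convergence of such functions along a sequence or an ultrafilter is uniform on $[-1,1]^n$, and makes the constants of equivalence with the limit tend to $1$. We write $u^k\to u$ if this convergence holds for every $n$.

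A normalized basic sequence is \emph{spreading} if it is $1$-equivalent to all its subsequences. For spreading $u$ and $v$,
\begin{equation}\label{restrict}
u|n\approx_C v|n \quad\Longrightarrow\quad u|m\approx_C v|m\ \text{ for all } m\le n.
\end{equation}
Write $u\approx v$ if there is $C$ with $u|n\approx_C v|n$ for all $n$. This is an equivalence relation. If $v$ is the basis of $\ell_p$, which is symmetric, then $u\approx v$ just says that $u$ and $v$ are equivalent. A spreading sequence $u$ is \emph{represented} if, for every $n$, there are admissible sequences $2$-equivalent to $u|n$ and supported arbitrarily far out.

\section{Bases for which $E_0$ does not reduce to permutative equivalence}

We denote by (H) the hypothesis that $E_0$ is not Borel reducible to $\sim^{perm}$ on $\cS$. It will be used only through the following lemma.

\begin{lemm}\label{recur}
Assume {\rm (H)} and let $x\in\cS$. There is $C$ such that, for all $n$ and $N$, we have $x|n\approx_C B$ for some $B\subset\{x_i:i>N\}$.

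In particular, suppose there is $D$ such that, for each $n$, any $n$ terms of $x$ with large enough indices are $D$-equivalent to the basis of $\ell_p^n$. Then $x$ is equivalent to the basis of $\ell_p$.
\end{lemm}

\begin{proof}
If $A'\subset A$ are finite sets of indices and $|A\setminus A'|\le r$, then (\ref{coord}) gives
$$\Norm{\sum_{A}a_ix_i}\le\Norm{\sum_{A'}a_ix_i}+\sum_{A\setminus A'}|a_i|\le(1+2\kappa r)\Norm{\sum_Aa_ix_i}.$$
So if two finite sets of terms of $x$ are $\approx_C$, and we add the same number $r$ of new terms to each, the enlarged sets are $\approx_{C(1+2\kappa r)}$.

Suppose that no $C$ works. A failure for $n$ and $N$ persists when they are increased. Starting with $m_1=0$, we can therefore choose $m_k<n_k<N_k$ and $m_{k+1}=N_k+n_k-m_k$ so that
\begin{equation}\label{bad}
x|n_k\not\approx_{k(1+4\kappa m_k)}B\quad\text{for all } B\subset\{x_i:i>N_k\}.
\end{equation}
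The intervals of integers $I_k^1=(m_k,n_k]$ and $I_k^0=(N_k,m_{k+1}]$ have the same size. For $\alpha\in2^\omega$, let $f(\alpha)\in\cS$ be the subsequence of $x$ indexed by $\bigcup_kI_k^{\alpha(k)}$. The map $f$ is continuous. If $\alpha E_0\beta$, the basic sequences $f(\alpha)$ and $f(\beta)$ differ in finitely many places, so they are equivalent.

Conversely, suppose that $f(\alpha)$ is $C$-equivalent to a permutation of $f(\beta)$, while $\alpha E_0\beta$ fails. Exchanging $\alpha$ and $\beta$ if necessary, we find $k\ge C$ with $\alpha(k)=1$ and $\beta(k)=0$. At most $m_k$ terms of $f(\beta)$ have their index in $[1,N_k]$. Hence the permutation matches all but at most $2m_k$ terms of $x|n_k$ with terms of index greater than $N_k$. Match the remaining ones with unused terms of index greater than $N_k$. By the first paragraph, this contradicts (\ref{bad}). Thus $f$ is a reduction, contrary to (H).

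For the last assertion, take $N$ large: $x|n$ is $CD$-equivalent to the basis of $\ell_p^n$ for every $n$.
\end{proof}

The next lemma does not require (H).

\begin{lemm}\label{select}
Let $x\in\cS$ be cut into consecutive segments $F_1,F_2,\dots$ with $|F_k|=kr_k$, where the $r_k$ are positive integers. There are a spreading sequence $h$, an infinite set $M\subset\N$, and sets $G_k\subset F_k$ with $|G_k|=r_k$ for $k\in M$, with the following property. For each $n$, any $n$ vectors taken from distinct sets $G_k$, with all the $k$ large enough, are $2$-equivalent to $h|n$.
\end{lemm}

\begin{proof}
We identify the terms of $x$ with their indices. The sets $A\subset\N$ with $|A\cap F_k|/|F_k|\to0$ form a proper ideal containing the finite sets. Let $\cU$ be an ultrafilter disjoint from this ideal. For $a\in\R^n$ and $0\le l\le n$, put
$$\phi_a(i_1,\dots,i_l)=\lim_{i_{l+1}\to\cU}\cdots\lim_{i_n\to\cU}\Norm{\sum_{j\le n}a_jx_{i_j}}.$$
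The formula $\norm{\sum a_jh_j}=\phi_a(\emptyset)$ defines a spreading sequence $h$.

We choose the sets $G_k$ one at a time. At step $s$, let $A$ be the set of those $i$ for which
$$|\phi_a(i_1,\dots,i_l,i)-\phi_a(i_1,\dots,i_l)|\le2^{-s}$$
whenever $l<n\le s$, $a\in[-1,1]^n$, and $i_1,\dots,i_l$ lie in the sets already chosen. There are finitely many such tuples and the limits are uniform in $a$, so $A\in\cU$. Hence $|A\cap F_k|\ge|F_k|/k=r_k$ for infinitely many $k$. Put into $M$ one such $k$, larger than the previous ones, and take $G_k\subset A\cap F_k$ of size $r_k$.

If $i_1,\dots,i_n$ were chosen at steps $s_1<\dots<s_n$ with $s_1\ge n$, adding up these inequalities shows that $\norm{\sum a_jx_{i_j}}$ and $\norm{\sum a_jh_j}$ differ by at most $2^{1-s_1}\max|a_j|$. We conclude by (\ref{coord}).
\end{proof}

\begin{lemm}\label{local}
Assume {\rm (H)}. If $u^1,u^2,\dots$ are represented spreading sequences and $u^k\to u$, then $u^k\approx u$ for some $k$.
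\end{lemm}

\begin{proof}
The limit $u$ is spreading. If the conclusion fails, then by (\ref{restrict}) there are $n_k\ge k$ with
\begin{equation}\label{far}
u^k|n_k\not\approx_k u|n_k .
\end{equation}
Choose admissible sequences $F_k$ of length $kn_k^2$, each supported after the previous one, with $F_k$ $2$-equivalent to an initial segment of $u^k$. Lemma \ref{select} gives $h$, $M$, and sets $G_k\subset F_k$ of size $n_k^2$. Let $C$ be the constant of Lemma \ref{recur} for the concatenation of the $G_k$, $k\in M$.

Fix $k\in M$ and put $n=n_k$. We have $G_k\approx_CB$ for some set $B\subset\bigcup_{j\ge N}G_j$, where $N$ is as large as we please. Since $|B|=n^2$, the set $B$ has either $n$ elements in one $G_j$, or $n$ elements in distinct sets $G_j$. If $N$ is large enough, these $n$ elements are $4$-equivalent to $u|n$ in the first case, because $u^j\to u$, and $2$-equivalent to $h|n$ in the second. The $n$ elements of $G_k$ matched with them are $2$-equivalent to $u^k|n$. Therefore
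$$u^k|n_k\approx_{8C}u|n_k\qquad\text{or}\qquad u^k|n_k\approx_{4C}h|n_k .$$
By (\ref{far}), the second relation holds for all large $k\in M$. Restricting it to $m$ terms by (\ref{restrict}) and letting $k\to\infty$, we get $u|m\approx_{8C}h|m$ for every $m$. But then $u^k|n_k\approx_{32C^2}u|n_k$ for all large $k\in M$, contradicting (\ref{far}).
\end{proof}

Say that two spreading sequences $u$ and $v$ \emph{alternate} if there is $D$ such that, for every $n$, some admissible sequence $(x^n_1,y^n_1,\dots,x^n_n,y^n_n)$ supported after $n$ has $(x_i^n)_{i\le n}$ $D$-equivalent to $u|n$ and $(y_i^n)_{i\le n}$ $D$-equivalent to $v|n$.

\begin{prop}\label{path}
Assume {\rm (H)}. If $u$ and $v$ alternate, then $u\approx v$.
\end{prop}

\begin{proof}
For $t\in[0,1]$, let $z_i^n(t)$ be the normalization of $(1-t)x_i^n+ty_i^n$. The latter vector has norm at least $1/(2\kappa)$ by (\ref{coord}), so $t\mapsto z_i^n(t)$ is $8\kappa$-Lipschitz. The sequence $(z^n_i(t))_{i\le n}$ is admissible and supported after $n$. Fix a free ultrafilter $\cU$ on $\N$, and define $w(t)$ by
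$$\Norm{\sum_{j\le m}a_jw_j(t)}=\lim_{i_1\to\cU}\cdots\lim_{i_m\to\cU}\ \lim_{n\to\cU}\Norm{\sum_{j\le m}a_jz^n_{i_j}(t)}.$$
This sequence is spreading. It is represented: as the limits are uniform on $[-1,1]^m$, we can choose in turn $i_1<\dots<i_m$ and an arbitrarily large $n$ so that $(z^n_{i_j}(t))_{j\le m}$ is $2$-equivalent to $w(t)|m$. The Lipschitz bound shows that $w(t_k)\to w(t)$ whenever $t_k\to t$.

By Lemma \ref{local}, the $\approx$-class of $w(t)$ is a locally constant function of $t$. Since $[0,1]$ is connected, $w(0)\approx w(1)$. Finally, $w(0)$ is $D$-equivalent to $u$, and $w(1)$ to $v$.
\end{proof}

We use Krivine's theorem \cite{K} in the form proved in \cite{L}: \emph{for every basic sequence $h$ there is $p\in[1,\infty]$ such that, for each $n$, some $n$ successive blocks of $h$ are $2$-equivalent to the basis of $\ell_p^n$.}

\begin{theo}\label{block}
Let $X$ have a Schauder basis, and suppose that $E_0$ is not Borel reducible to $\sim^{perm}$ on $bb(X)$. Then there is $p\in[1,\infty]$ such that every member of $bb(X)$ has a subsequence equivalent to the basis of $\ell_p$. In particular, $X$ is $\ell_p$-saturated.
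\end{theo}

\begin{proof}
Take $\cS=bb(X)$ and $x\in\cS$. By Lemma \ref{select} with $r_k=1$, we may pass to a subsequence and find a spreading $h$ such that, for each $n$, any $n$ terms of $x$ with large enough indices are $2$-equivalent to $h|n$. Let $p$ be given by Krivine's theorem for $h$.

Given $n$, take successive blocks $b_1,\dots,b_n$ of $h$ which are $2$-equivalent to the basis of $\ell_p^n$. Since $h$ is spreading, we may shift them apart so that
$$h_{j_1},\,b_1,\,h_{j_2},\,b_2,\,\dots,\,h_{j_n},\,b_n$$
are successive for some $j_1,\dots,j_n$. Replace each $h_i$ by $x_{N+i}$, with $N$ large, and normalize. We obtain an admissible sequence supported after $n$, whose odd terms are $2$-equivalent to $h|n$ and whose even terms are $16$-equivalent to the basis of $\ell_p^n$. So $h$ and the basis of $\ell_p$ alternate, and by Proposition \ref{path} they are equivalent. By Lemma \ref{recur}, $x$ is equivalent to the basis of $\ell_p$.

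Suppose another member of $bb(X)$ is equivalent to the basis of $\ell_q$. Picking terms from the two sequences in turn, we see that the bases of $\ell_p$ and $\ell_q$ alternate, so $p=q$ by Proposition \ref{path}. Saturation follows because every infinite dimensional closed subspace contains a sequence equivalent to a member of $bb(X)$.
\end{proof}

Now let $(e_n)$ be unconditional. The space $\ell_q$ is \emph{disjointly finitely representable} in $X$ if, for some $D$ and every $n$, there are $n$ disjointly supported blocks $D$-equivalent to the basis of $\ell_q^n$. The space $X$ has an \emph{upper $p$-estimate} if, for some $C$, all finite sequences of disjointly supported unit vectors satisfy $\norm{\sum a_ix_i}\le C\norm{a}_p$. By density, it is enough to check this for blocks.

\begin{theo}\label{disjoint}
Let $X$ have an unconditional basis $(e_n)$, and suppose that $E_0$ is not Borel reducible to $\sim^{perm}$ on $dsb(X)$. Then exactly one space $\ell_p$, $1\le p\le\infty$, is disjointly finitely representable in $X$. Every member of $bb(X)$ has a subsequence equivalent to the basis of this $\ell_p$, and $X$ has an upper $p$-estimate. If $p=\infty$, then $(e_n)$ is equivalent to the basis of $c_0$.
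\end{theo}

\begin{proof}
Since $bb(X)\subset dsb(X)$, Theorem \ref{block} applies and provides $p$. Fix $y\in bb(X)$ equivalent to the basis of $\ell_p$; it shows that $\ell_p$ is disjointly finitely representable. Take $\cS=dsb(X)$, and note that at most $N$ terms of an admissible sequence have support meeting $[1,N]$.

Suppose $\ell_q$ is disjointly finitely representable. Normalizing and discarding terms, we get admissible sequences of every length $n$, supported after $n$ and uniformly equivalent to the basis of $\ell_q^n$. Interleaving them with terms of $y$ supported further out shows that the bases of $\ell_q$ and $\ell_p$ alternate. So $q=p$ by Proposition \ref{path}.

Suppose the upper $p$-estimate fails. Deleting at most $N$ terms changes $\norm{\sum a_ix_i}$ by at most $N\norm{a}_p$, so the estimate also fails among blocks supported after any given $N$. We can thus find inductively a partition of $\N$ into consecutive intervals $I_k$, normalized blocks $x_i$, and a subsequence $(y_i')$ of $y$, with all the $x_i$ and $y'_i$ disjointly supported, such that for each $k$
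\begin{equation}\label{upper}
\Norm{\sum_{i\in I_k}a_ix_i}>k^2\norm{a}_p\quad\text{for some } a\in\R^{I_k}.
\end{equation}
Put $z_i=y'_i+x_i/k$ for $i\in I_k$. The sequence $(z_i/\norm{z_i})$ belongs to $dsb(X)$, and its $i$-th term is at distance tending to $0$ from $y'_i$. By the last assertion of Lemma \ref{recur}, it is equivalent to the basis of $\ell_p$. As $\kappa^{-1}\le\norm{z_i}\le2$, so is $(z_i)$. The triangle inequality now gives $C$ with $\norm{\sum a_i(z_i-y'_i)}\le C\norm{a}_p$ for all $a$. By (\ref{upper}), $k<C$ for every $k$, which is absurd.

For $p=\infty$, the last assertion follows from the upper estimate and (\ref{coord}).
\end{proof}

\section{Consequences for duals, subspaces and quotients}

Normalizing a seminormalized unconditional basic sequence does not change its equivalence class, and we do so without comment. The set $dsb(X^*)$ is taken with respect to the biorthogonal functionals $(e_n^*)$.

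\begin{theo}\label{dual}
Let $(e_n)$ be a shrinking normalized unconditional basis of $X$ which is not equivalent to the basis of $c_0$ or of any $\ell_p$, $1<p<\infty$. Then $E_0$ is Borel reducible to $\sim^{perm}$ on $dsb(X)$ or on $dsb(X^*)$.
\end{theo}

\begin{proof}
Otherwise Theorem \ref{disjoint} provides exponents $p$ for $X$ and $q$ for $X^*$. Some subsequence of $(e_n)$ is equivalent to the basis of $\ell_p$, and $p>1$ because $(e_n)$ is shrinking. By unconditionality, the corresponding subsequence of $(e_n^*)$ is equivalent to the basis of $\ell_{p'}$, where $1/p+1/p'=1$. Hence $q=p'$. The two upper estimates give $C$ with
$$\Norm{\sum a_ne_n}\le C\norm{a}_p\qquad\text{and}\qquad\Norm{\sum b_ne_n^*}\le C\norm{b}_{p'}.$$
By duality, the second inequality yields $\norm{a}_p\le C\norm{\sum a_ne_n}$. So $(e_n)$ is equivalent to the basis of $\ell_p$, a contradiction.
\end{proof}

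Two classical facts enter the last proof. By James' theorem \cite[Theorem 1.c.12]{LT}, a space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive. By Dvoretzky's theorem \cite{D}, every infinite dimensional space contains $2$-isomorphic copies of all the spaces $\ell_2^n$. Placing such copies on successive intervals of coordinates, after a small perturbation, shows that $Z_p=(\bigoplus_n\ell_2^n)_{\ell_p}$ embeds into $\ell_p$ for $1\le p\le\infty$.

\begin{theo}\label{continuum}
Let $X$ have an unconditional basis and not be isomorphic to $\ell_2$. Then there are $2^\omega$ normalized unconditional bases, no two of them permutatively equivalent, which either all span subspaces of $X$ or all span quotients of $X$.
\end{theo}

\begin{proof}
We may assume that $E_0$ does not reduce to $\sim^{perm}$ on $dsb(X)$. Let $p$ be given by Theorem \ref{disjoint}, so that $X$ is $\ell_p$-saturated.

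If $p\ne2$, both $\ell_p$ and $\ell_2$ are disjointly finitely representable in $Z_p$ with its natural basis. By Theorem \ref{disjoint}, $E_0$ reduces to $\sim^{perm}$ on $dsb(Z_p)$. Since $Z_p$ embeds into $X$, we obtain the required subspaces.

If $p=2$, then $X$ is reflexive, so its basis is shrinking. This basis is not equivalent to that of any $\ell_r$, because $X$ is $\ell_2$-saturated and not isomorphic to $\ell_2$. By Theorem \ref{dual}, $dsb(X^*)$ contains $2^\omega$ sequences, no two of them permutatively equivalent. If $(u_n)$ is one of them, its biorthogonal functionals form an unconditional basis of $[u_n]^*$, which is a quotient of $X^{**}=X$. Two unconditional bases are permutatively equivalent exactly when their biorthogonal sequences are, so we obtain the required quotients.
\end{proof}

\end{document}
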